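\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}[1]{\mathbb{E}\left[{#1}\right]}
\newcommand{\PP}[1]{\mathbb{P}\left\{{#1}\right\}}
\newcommand{\One}[1]{\mathbf{1}\left\{{#1}\right\}}
\newcommand{\Ch}{\widehat{C}_{n,\alpha}}
\newcommand{\muh}{\widehat{\mu}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The jackknife+ with arbitrary held-out fits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The jackknife+ interval of \citet{barber2021} has coverage at least $1-2\alpha$ when a single symmetric algorithm is refitted with each data point removed in turn. We show that this guarantee persists, up to a small correction, when every held-out fit has its own training set and its own algorithm. No relation between the $n$ fits is needed, and symmetry can be greatly weakened. If each fit is invariant to permutations within blocks of at least $m$ points, where the blocks may differ from fit to fit, then coverage is at least $1-2\alpha-12/m$, and the order $1/m$ is optimal. With $r$ blocks of arbitrary sizes, the correction vanishes uniformly if and only if $r=o(n)$. With no symmetry at all, coverage can be $3/4$ or less at every nontrivial level, even for i.i.d.~data. Our proof replaces the tournament argument by an eigenvalue bound on the symmetric group. We also determine the exact worst-case coverage of the original jackknife+ for i.i.d.~data, at every sample size.
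\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that we observe $Z_i=(X_i,Y_i)\in\R^d\times\R$ for $i=1,\dots,n$, and want a prediction interval for the response of a test point $Z_0=(X_0,Y_0)$ that is exchangeable with them. For each $i$, let $\muh_i$ be a regression function that was fitted without using $Z_i$, and let $R_i=|Y_i-\muh_i(X_i)|$ be its held-out residual. Given $\alpha\in(0,1)$, put $k=\lfloor\alpha(n+1)\rfloor$ and form the interval
\begin{equation}\label{eqn:interval}
\Ch(X_0)=\Big[\,k\text{th smallest of }\{\muh_i(X_0)-R_i\},\ \ k\text{th largest of }\{\muh_i(X_0)+R_i\}\,\Big],
\end{equation}
with $\Ch(X_0)=\R$ if $k=0$. When $\muh_i$ comes from running one fixed symmetric algorithm on all points except $Z_i$, this is the jackknife+. The main theorem of \citet{barber2021} then states that
\begin{equation}\label{eqn:bcrt}
\PP{Y_0\in\Ch(X_0)}\geq 1-2\alpha .
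\end{equation}

The interval~\eqref{eqn:interval} makes sense for any held-out fits. We might leave out a window of indices around $i$, use overlapping folds, assign different learners to different points, or train each model with its own mini-batches. The proof of~\eqref{eqn:bcrt} does not reach these cases. It arranges the $n+1$ points in a tournament, and needs the model that compares $Z_i$ with $Z_j$ to be the same whichever of the two is the test point. For unrelated fits there is no such model.

In this paper, we show that the tournament is not needed. It is enough that each fit, considered separately, has some symmetry. For example, for i.i.d.~data, let each $\muh_i$ be the output of any symmetric algorithm on any set of at least $m$ points other than $Z_i$, where both the algorithm and the set may depend on $i$. Then
\[
\PP{Y_0\in\Ch(X_0)}\geq 1-2\alpha-\frac{22}{m}.
\]
It is tempting to conjecture that holding out $Z_i$ is enough by itself. We disprove this, and find how much symmetry is required.

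\subsection{Background}

Earlier guarantees for~\eqref{eqn:interval}, and for the closely related cross-conformal sets of \citet{vovk2015}, each rely on a particular arrangement of the training sets. For $K$ disjoint folds of equal size, averaging of $p$-values gives~\eqref{eqn:bcrt} with a correction of order $K/n$ \citep{vovk2018,vovkwang2020}. \citet[Theorem 4]{barber2021} combine this with a tournament between folds to obtain a correction of at most $\sqrt{2/n}$; see also \citet[Chapter 6]{angelopoulos2024}. \citet{kim2020} treat out-of-bag predictions from a random number of random bags. \citet{barber2023} allow order-dependent algorithms by adding a random swap to the method.

More recently, \citet{cheng2026} prove $1-2\alpha$ coverage when the $i$th fit is an arbitrary function of $Z_1,\dots,Z_{i-1}$. \citet{bhattacharyya2026} extend the tournament argument to scores that may use both of the points being compared. \citet{gasparin2026} shows that the jackknife+ statistic is a $p^*$-value in the sense of \citet{wang2024}, which permits randomization and the merging of several complete jackknife+ procedures. To our knowledge, there is no earlier guarantee for arbitrary fixed training sets, even when a single symmetric algorithm is used throughout.

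\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and assume $n\geq2$. It is convenient to allow a sample $Z_1,\dots,Z_\nu$ with $\nu\geq n$, of which only the first $n$ points are given residuals. Unless we say otherwise, $\nu=n$. We assume throughout that $Z_0,Z_1,\dots,Z_\nu$ are exchangeable, and that $\muh_i(x)$ is a measurable function of $x$ and $(Z_j)_{j\in[\nu]\setminus\{i\}}$. This function may depend on $i$ in any way. Randomized training sets and algorithms are covered by conditioning on their seeds, provided that the seeds are independent of the data and our assumptions hold for each value of the seeds.

\section{The jackknife+ with arbitrary held-out fits}\label{sec:results}

We say that $\muh_i$ is \emph{symmetric within} a set $B\subseteq[\nu]\setminus\{i\}$ if it is unchanged by permuting the points $(Z_j)_{j\in B}$. For example:
\begin{itemize}
\item A symmetric algorithm run on a training set $T_i$ is symmetric within $T_i$. It is also symmetric within the set of unused points.
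\item A method that trains on one subset and tunes on a disjoint one, treating each symmetrically, is symmetric within both subsets.
\item Gradient descent on a fixed partition into mini-batches, for any number of epochs, is symmetric within each batch.
\end{itemize}
Given $m\geq1$ and $s\geq0$, we call the fits \emph{$(m,s)$-symmetric} if, for each $i\in[n]$, there is a collection $\cB_i$ of disjoint subsets of $[\nu]\setminus\{i\}$, called blocks, such that
\begin{enumerate}
\item[(i)] $\muh_i$ is symmetric within each block of $\cB_i$;
\item[(ii)] each block has at least $m$ elements; and
\item[(iii)] at most $s$ elements of $[\nu]\setminus\{i\}$ lie in no block.
\end{enumerate}
The collections $\cB_1,\dots,\cB_n$ need not have anything in common.

\subsection{Assumption-free guarantees}

Our main result places no conditions on the distribution of the data beyond exchangeability, and none on the accuracy or stability of the fits.

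\begin{theorem}\label{thm:main}
Suppose that the fits are $(m,s)$-symmetric, and let
\[
\Lambda=2s+4+\frac{10(\nu+1)}{m}.
\]
Then
\[
\PP{Y_0\in\Ch(X_0)}\ \geq\ 1-\frac{2k-2+\Lambda}{n+\Lambda}\ \geq\ 1-2\alpha-\frac{\Lambda-2}{n+\Lambda}.
\]
\end{theorem}

\noindent We prove this in Section~\ref{sec:proof}. The remaining proofs are in Appendix~\ref{sec:appendix}. The first consequence concerns symmetric algorithms.

\begin{corollary}\label{cor:subsets}
For each $i\in[n]$, let $T_i\subseteq[n]\setminus\{i\}$ be any fixed set, and let $\muh_i$ be the output of any symmetric algorithm $\mathcal{A}_i$ on $(Z_j)_{j\in T_i}$.
\begin{enumerate}
\item[(a)] The coverage of $\Ch$ is at least $1-2\alpha-16/\sqrt n$.
\item[(b)] If the data are i.i.d.~and $|T_i|\geq m\geq1$ for all $i$, then it is at least $1-2\alpha-22/m$.
\end{enumerate}
\end{corollary}

\noindent In particular, the correction is $O(1/n)$ for i.i.d.~data whenever each model is trained on a fixed fraction of the sample. The second consequence allows partial symmetry.

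\begin{corollary}\label{cor:blocks}
Suppose that each $\muh_i$ is symmetric within the blocks of some partition of $[n]\setminus\{i\}$, which may depend on $i$.
\begin{enumerate}
\item[(a)] If every block has at least $m$ elements, the coverage is at least $1-2\alpha-12/m$.
\item[(b)] If every partition has at most $r$ blocks, the coverage is at least $1-2\alpha-11\sqrt{r/n}$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:pstar}
The proof applies to any nonconformity scores in place of absolute residuals. It bounds the noncoverage of the cross-conformal set $\{y:L(y)\geq k\}\subseteq\Ch(X_0)$, where
\[
L(y)=\sum_{i=1}^n\One{|y-\muh_i(X_0)|\leq R_i}.
\]
It also shows that $P^*=(L(Y_0)+\Lambda/2)/(n+\Lambda)$ satisfies $\EE{(u-P^*)_+}\leq u^2/2$ for all $u\geq0$, so $P^*$ is a $p^*$-value. The randomization of \citet{wang2024} and \citet{gasparin2026} therefore carries over. For an independent $U\sim\textnormal{Unif}[0,2\alpha]$, we have $\PP{P^*\leq U}=\EE{(2\alpha-P^*)_+}/(2\alpha)\leq\alpha$, so the set $\{y:(L(y)+\Lambda/2)/(n+\Lambda)>U\}$ has coverage at least $1-\alpha$.
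\end{remark}

\subsection{Worst-case examples}

The next result shows that symmetry cannot be dropped, and that the correction in Theorem~\ref{thm:main} is not an artifact of the proof.

\begin{theorem}\label{thm:worstcase}
Let the data be i.i.d.~with $X\sim\textnormal{Unif}[0,1]$ and $Y\equiv0$.
\begin{enumerate}
\item[(a)] There are held-out fits $\muh_1,\dots,\muh_n$ such that, for every $\alpha\geq\frac1{n+1}$,
\[
\PP{Y_0\in\Ch(X_0)}\leq\frac34 .
\]
\item[(b)] Split $[n]$ into $r\leq n$ sets $I_1,\dots,I_r$ whose sizes differ by at most one. There are a level $\alpha$ and held-out fits, with each $\muh_i$ symmetric within every $I_b\setminus\{i\}$, such that
\[
\PP{Y_0\in\Ch(X_0)}\leq 1-2\alpha-\frac{r}{1024\,n}+\frac2n .
\]
\end{enumerate}
\end{theorem}

\noindent Taking $r=\lfloor n/(m+1)\rfloor$ in part (b) shows that the order $1/m$ in Corollary~\ref{cor:blocks}(a) is optimal once $n/m$ exceeds an absolute constant. Together with Corollary~\ref{cor:blocks}(b), it also gives a sharp threshold. Coverage $1-2\alpha-o(1)$ holds uniformly over all levels, all distributions and all fits with at most $r_n$ blocks \emph{if and only if} $r_n=o(n)$.

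Finally, we return to the original jackknife+. \citet[Theorem 2]{barber2021} show that~\eqref{eqn:bcrt} is tight for i.i.d.~data up to a term $6\sqrt{\log(n)/n}$. We close this gap.

\begin{theorem}\label{thm:exact}
Suppose that $1\leq k\leq n/2+1$. The smallest coverage of the jackknife+, over all i.i.d.~data distributions and all deterministic symmetric algorithms, is exactly
\[
1-\frac{2k-1}{n+1}.
\]
\end{theorem}

\noindent The lower bound on coverage is contained in the proof of \citet[Theorem 1]{barber2021}, and examples for exchangeable data go back to \citet[Appendix A]{vovk2015}. What is new is that the bound is attained exactly by independent data.

\section{Summary of coverage guarantees}

The table lists the amount by which coverage may fall below $1-2\alpha$.

\begin{center}\small
\begin{tabular}{l|c|l}
Held-out fits & Correction & Reference\\
\hline
Leave-one-out, one symmetric algorithm & $0$ & \citet{barber2021}\\
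Equal folds, one symmetric algorithm & $\sqrt{2/n}$ & \citet{barber2021}\\
Fit $i$ uses only $Z_1,\dots,Z_{i-1}$ & $0$ & \citet{cheng2026}\\
\hline
Any training sets and symmetric algorithms & $16/\sqrt n$ & Corollary~\ref{cor:subsets}(a)\\
\quad with i.i.d.~data and sets of size $\geq m$ & $22/m$ & Corollary~\ref{cor:subsets}(b)\\
Symmetric within blocks of size $\geq m$ & $12/m$ & Corollary~\ref{cor:blocks}(a)\\
Symmetric within $r$ blocks & $11\sqrt{r/n}$ & Corollary~\ref{cor:blocks}(b)\\
No symmetry & can be $\geq\frac14-2\alpha$ & Theorem~\ref{thm:worstcase}(a)
\end{tabular}
\end{center}

\noindent The earlier results have better constants for the arrangements to which they apply. Ours require no particular arrangement.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $V=\{0,1,\dots,\nu\}$. The group $\Sym(V)$ acts on square-integrable functions of the data by $(\sigma f)(Z_0,\dots,Z_\nu)=f(Z_{\sigma(0)},\dots,Z_{\sigma(\nu)})$. By exchangeability, this action is unitary for the inner product $\ip{f}{g}=\EE{fg}$. For $i\in[n]$, let
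\[
\tau_i=(0\ i)\quad\text{and}\quad G_i=\prod_{B\in\cB_i}\Sym(B).
\]
Every element of $G_i$ fixes $0$ and $i$, and so commutes with $\tau_i$. We identify a probability distribution on $G_i$ with the corresponding average of group elements. For self-adjoint operators, $A\succeq A'$ means that $A-A'$ is positive semidefinite.

We use three classical facts about the irreducible representations $S^\lambda$ of a symmetric group $\Sym(\Omega)$, which are indexed by the partitions $\lambda$ of $|\Omega|$. The \emph{content} of a box in the diagram of $\lambda$ is its column number minus its row number. For a partition $\kappa$, let $\cH^\kappa$ be the space of functions on those colorings of $\Omega$ that use color $c$ exactly $\kappa_c$ times.
\begin{enumerate}
\item[(F1)] (Young's rule; see \citealp[Chapter 2]{sagan2001}.) $S^\lambda$ occurs in $\cH^\kappa$ if and only if $\lambda$ dominates $\kappa$, meaning that $\lambda_1+\dots+\lambda_j\geq\kappa_1+\dots+\kappa_j$ for all $j$. Equivalently, $S^\lambda$ contains a nonzero vector fixed by $\Sym(\Omega_1)\times\Sym(\Omega_2)\times\cdots$, where the $\Omega_c$ partition $\Omega$ and $|\Omega_c|=\kappa_c$. In this case $\lambda$ has no more rows than $\kappa$.
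\item[(F2)] (\citealp{jucys1974,murphy1981}.) For $u\in \Omega$, each eigenvalue of $\sum_{v\neq u}(u\ v)$ on $S^\lambda$ is the content of a box of $\lambda$. It is therefore at least $1$ minus the number of rows of $\lambda$.
\item[(F3)] (Frobenius; see \citealp{diaconis1981}.) The sum of all transpositions acts on $S^\lambda$ as a scalar, namely the sum of the contents of $\lambda$.
\end{enumerate}

The proof has four steps.
\begin{itemize}
\item Step 1: we bound noncoverage by the smallest eigenvalue of $M=\sum_{i=1}^n\tau_i\pi_i$, where we are free to choose the distributions $\pi_i$ on $G_i$.
\item Step 2: we build all of the $\pi_i$ from one random matching. The resulting commutativity lets us charge the negative part of $M$ to a set of ``rare'' indices.
\item Step 3: we show that each $\pi_i$ is small whenever there are many rare indices.
\item Step 4: we combine these bounds to obtain $M\succeq-\Lambda$.
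\end{itemize}
Some averaging over $G_i$ is essential, since $\sum_i\tau_i$ equals $-n$ on the sign representation.

\paragraph{Step 1: from coverage to an eigenvalue}
Define
\[
\ell_i=\One{|Y_0-\muh_i(X_0)|\leq R_i},\qquad L=\sum_{i=1}^n\ell_i .
\]
We may assume that $k\geq1$. If $Y_0$ lies above $\Ch(X_0)$, then at most $k-1$ of the values $\muh_i(X_0)+R_i$ are at least $Y_0$, so $L\leq k-1$. The same holds if $Y_0$ lies below the interval. It therefore suffices to bound $\PP{L\leq k-1}$.

Since $\muh_i$ uses neither $Z_0$ nor $Z_i$, the swap $\tau_i$ exchanges the two residuals that $\ell_i$ compares. Hence $\ell_i+\tau_i\ell_i\geq1$. Also, $g\ell_i=\ell_i$ for every $g\in G_i$. Let $a$ be the indicator of any event, and let $\beta=\EE{a}$. For $g\in G_i$, exchangeability gives $\EE{a\ell_i}=\EE{(\tau_iga)(\tau_i\ell_i)}$, and so
\[
2\,\EE{a\ell_i}=\EE{a\ell_i+(\tau_iga)(\tau_i\ell_i)}\geq\EE{a\,(\tau_iga)\,(\ell_i+\tau_i\ell_i)}\geq\ip{a}{\tau_iga}.
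\]
Averaging over $g\sim\pi_i$ and summing over $i$ gives $2\,\EE{aL}\geq\ip{a}{Ma}$.

Suppose that we can choose self-adjoint $\pi_1,\dots,\pi_n$ with
\begin{equation}\label{eqn:spectral}
M=\sum_{i=1}^n\tau_i\pi_i\ \succeq\ -\Lambda .
\end{equation}
The operator $M$ is self-adjoint and multiplies constant functions by $n$. As in Hoffman's eigenvalue bound for graphs (see \citealp{haemers2021}), we separate the constant part of $a$:
\[
2\,\EE{aL}\geq n\beta^2+\ip{a-\beta}{M(a-\beta)}\geq n\beta^2-\Lambda\beta(1-\beta).
\]
Rearranging,
\begin{equation}\label{eqn:key}
\EE{a\cdot\frac{L+\Lambda/2}{n+\Lambda}}\geq\frac{\beta^2}{2}.
\end{equation}
For $a=\One{L\leq k-1}$, this gives $\beta\leq(2k-2+\Lambda)/(n+\Lambda)$, which is the first inequality of the theorem. The second follows from $k\leq\alpha(n+\Lambda)$. For $a=\One{P^*\leq u}$, it gives $\EE{(u-P^*)_+}\leq u\beta-\beta^2/2\leq u^2/2$, as claimed in Remark~\ref{rem:pstar}.

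(For the original jackknife+, take each $\pi_i$ to be the identity. The function $a=\One{L\leq k-1}$ is then symmetric in the training points. On such functions $\sum_i\tau_i=(n+1)\Pi-1$, where $\Pi$ is the projection that symmetrizes all $n+1$ points. The argument thus runs with $\Lambda=1$ and recovers~\eqref{eqn:bcrt}.)

It remains to prove~\eqref{eqn:spectral}. Since $M\succeq-n$ for any self-adjoint $\pi_i$, there is nothing to prove if $\Lambda\geq n$. This is the case if $m>\nu-1$, since then $s\geq\nu-1$. It is also the case if $m\leq\nu-1$ and $\nu\leq15$, since then $\Lambda\geq4+10\cdot16/14>15$. We therefore assume that $\nu\geq16$. Every unitary representation of a finite group is a direct sum of irreducibles, so it suffices to check~\eqref{eqn:spectral} on each $S^\lambda$, for a choice of the $\pi_i$ that does not depend on $\lambda$.

\paragraph{Step 2: a common random matching}
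Let $\cM$ be a uniformly random collection of $t=\lfloor(\nu-1)/4\rfloor$ disjoint pairs in $[\nu]$, and let $Q$ be their union. Each index lies in $Q$ with probability $p=2t/\nu\leq1/2$. For a pair $e$, write $(e)$ for its transposition and put $d_e=(1-(e))/2$, which is an orthogonal projection. Let $E_i$ be the set of pairs that lie inside a single block of $\cB_i$, and define
\[
P_i=\prod_{e\in\cM\cap E_i}(1-d_e),\qquad \pi_i=\EE{P_i\mid i\notin Q}.
\]
The projection $P_i$ is the uniform distribution on a subgroup of $G_i$. Hence $\pi_i$ is a distribution on $G_i$, and is positive semidefinite.

Fix a partition $\lambda$ of $\nu+1$. By (F1), we may regard $S^\lambda$ as an invariant subspace of $\cH^\lambda$, the functions on colorings of $V$. Let
\[
h=\Big\lfloor\frac{\nu-1}{m}\Big\rfloor+\lfloor s\rfloor+2,\qquad D=\sum_{c>h}\lambda_c .
\]
Call the colors $c>h$ \emph{rare}, and let $F_i$ be multiplication by the indicator that index $i$ has a rare color. Then $F_i$ is a projection that commutes with every permutation fixing $i$, and $\sum_{i=1}^nF_i\preceq D$.

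We claim that, for every $W\subseteq[n]$,
\begin{equation}\label{eqn:subset}
\sum_{i\in W}(\tau_i+F_i)\succeq-h\quad\text{on }\cH^\lambda .
\end{equation}
To see this, split the colorings into orbits under $\Sym(W\cup\{0\})$. The space of functions supported on an orbit is preserved by each $\tau_i$ and $F_i$ with $i\in W$. On an orbit, the number $w$ of distinct colors used on $W\cup\{0\}$ is constant, and the functions on the orbit form a copy of $\cH^\kappa$ for a partition $\kappa$ with $w$ rows. By (F1) and (F2), $\sum_{i\in W}\tau_i\succeq1-w$ on these functions. At most $h$ of the $w$ colors are not rare, and at most one rare color occurs only at index $0$. So $\sum_{i\in W}F_i\succeq w-h-1$ on the orbit, which proves~\eqref{eqn:subset}.

Now fix $\cM$. The transpositions $(e)$, $e\in\cM$, commute with one another, and with $\tau_i$ and $F_i$ for every $i\in[n]\setminus Q$. Thus $\cH^\lambda$ is the orthogonal sum of their joint eigenspaces, and each eigenspace is preserved by those $\tau_i$ and $F_i$. On a given eigenspace, each $P_i$ is either $0$ or $1$. Applying~\eqref{eqn:subset} there with $W=\{i\in[n]\setminus Q:P_i=1\}$, we find that
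\[
\sum_{i\in[n]\setminus Q}(\tau_i+F_i)P_i\succeq-h\quad\text{on }\cH^\lambda .
\]
The expectation of the left side over $\cM$ is $(1-p)\sum_{i=1}^n(\tau_i+F_i)\pi_i$. Since $p\leq1/2$,
\begin{equation}\label{eqn:step2}
M\succeq-2h-\sum_{i=1}^nF_i\pi_i\quad\text{on }\cH^\lambda .
\end{equation}

\paragraph{Step 3: bounding the averaging operators}
Fix $i$. Given $i\notin Q$, the matching $\cM$ is uniform on $[\nu]\setminus\{i\}$. It contains a given pair with probability $q$, and two given disjoint pairs with probability $q_2$, where
\[
q=\frac{t}{\binom{\nu-1}{2}},\qquad q_2=\frac{t(t-1)}{\binom{\nu-1}{2}\binom{\nu-3}{2}} .
\]
The inequality $q_2\leq q^2$ is equivalent to $t(2\nu-5)\leq\binom{\nu-1}{2}$, which holds because $t\leq(\nu-1)/4$. We will show that
\begin{equation}\label{eqn:step3}
\pi_i\preceq\theta:=\frac{1}{1+qmD/4}\quad\text{on }S^\lambda .
\end{equation}
As a representation of $G_i$, the space $S^\lambda$ is an orthogonal sum of irreducibles of the form $\mathcal{U}=\bigotimes_{B\in\cB_i}S^{\kappa^B}$. It is enough to prove~\eqref{eqn:step3} on one such $\mathcal{U}$.

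First, we check that
\begin{equation}\label{eqn:dominance}
\sum_{B\in\cB_i}\big(|B|-\kappa^B_1\big)\geq D .
\end{equation}
By (F1), $\mathcal{U}$ contains a nonzero vector that is fixed by all permutations of some $\kappa^B_1$ elements of $B$, for every $B$. By (F1) again, $\lambda$ dominates the partition of $\nu+1$ whose parts are the numbers $\kappa^B_1$, padded with ones. There are at most $(\nu-1)/m$ blocks, and at most $s+2$ indices of $V$ lie in no block. Select the parts $\kappa^B_1$, together with one part of size one for each index in no block. These are at most $h$ parts, and they sum to $\nu+1-\sum_B(|B|-\kappa^B_1)$. By dominance, this sum is at most $\lambda_1+\dots+\lambda_h=\nu+1-D$, which gives~\eqref{eqn:dominance}.

Next, let $T=\sum_{e\in E_i}d_e$. By (F3), $T$ acts on $\mathcal{U}$ as a scalar, which we also call $T$. The contents of $\kappa^B$ sum to at most $\sum_j\binom{\kappa^B_j}{2}\leq|B|(\kappa^B_1-1)/2$. Together with~\eqref{eqn:dominance}, this gives
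\begin{equation}\label{eqn:T}
T\geq\sum_{B\in\cB_i}\frac12\left(\binom{|B|}{2}-\frac{|B|(\kappa^B_1-1)}{2}\right)=\sum_{B\in\cB_i}\frac{|B|\,(|B|-\kappa^B_1)}{4}\geq\frac{mD}{4}.
\end{equation}

Finally, we use the second moment method. Let $N=\sum_{e\in\cM\cap E_i}d_e$, so that $P_i$ is the projection onto the kernel of $N$. With expectations conditional on $i\notin Q$,
\[
\EE{N}=qT,\qquad \EE{N^2}=qT+q_2\Gamma,\qquad\text{where}\quad\Gamma=\sum_{\substack{e,f\in E_i\\ e\cap f=\emptyset}}d_ed_f\succeq0 .
\]
Two distinct overlapping pairs in $E_i$ determine a triple $\Delta$ inside a block. Writing $T_\Delta=\sum_{e\subset\Delta}d_e$, we therefore have
\[
T^2-\Gamma=T+\sum_\Delta\big(T_\Delta^2-T_\Delta\big).
\]
By (F3) applied to $\Sym(\Delta)$, the eigenvalues of $T_\Delta$ lie in $\{0,\frac32,3\}$, so the right side is positive semidefinite. Hence $\EE{N^2}\preceq qT+q^2T^2$. For a unit vector $u\in\mathcal{U}$, the Cauchy--Schwarz inequality now gives
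\begin{align*}
(qT)^2=\big(\EE{\ip{(1-P_i)u}{Nu}}\big)^2&\leq\EE{\|(1-P_i)u\|^2}\,\EE{\|Nu\|^2}\\
&\leq\big(1-\ip{u}{\pi_iu}\big)\big(qT+q^2T^2\big).
\end{align*}
It follows that $\ip{u}{\pi_iu}\leq1/(1+qT)$; this is trivial if $T=0$. Combined with~\eqref{eqn:T}, this proves~\eqref{eqn:step3}.

\paragraph{Step 4: combining the bounds}
Let $v\in S^\lambda$. By~\eqref{eqn:step3}, $v$ is a sum of eigenvectors of $\pi_i$ with eigenvalues at most $\theta$. The projection $F_i$ commutes with $\pi_i$ on $\cH^\lambda$, so it preserves each eigenspace of $\pi_i$. Therefore $\ip{v}{F_i\pi_iv}\leq\theta\ip{v}{F_iv}$, and
\[
\sum_{i=1}^n\ip{v}{F_i\pi_iv}\leq\theta D\,\|v\|^2\leq\frac{4}{qm}\,\|v\|^2 .
\]
By~\eqref{eqn:step2}, we conclude that $M\succeq-2h-4/(qm)$ on $S^\lambda$. Since $t\geq(\nu-4)/4$,
\[
\frac4q\leq\frac{8(\nu-1)(\nu-2)}{\nu-4}=8(\nu+1)+\frac{48}{\nu-4}\leq8\nu+12
\]
for $\nu\geq16$. Hence
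\[
2h+\frac{4}{qm}\leq2s+4+\frac{2(\nu-1)+8\nu+12}{m}=\Lambda .
\]
This establishes~\eqref{eqn:spectral} and completes the proof.

\section{Summary}

The $1-2\alpha$ guarantee for the jackknife+ does not depend on the leave-one-out arrangement, or on using a common algorithm. Up to a vanishing correction, it holds whenever each fit is symmetric within $o(n)$ blocks of its own, and this condition cannot be weakened in terms of the number of blocks.

Two questions remain open. We do not know whether the correction in Corollary~\ref{cor:subsets} can be removed entirely; Theorem~\ref{thm:worstcase} rules this out only when the number of blocks exceeds a large constant. Also, for $r$ blocks of very unequal sizes, our bounds place the worst-case correction between the orders $r/n$ and $\sqrt{r/n}$. The numerical constants have not been optimized.

\appendix

\section{Additional proofs}\label{sec:appendix}

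\subsection{Proofs of Corollaries~\ref{cor:subsets} and~\ref{cor:blocks}}

For Corollary~\ref{cor:blocks}(a), apply Theorem~\ref{thm:main} with $\nu=n$ and $s=0$. The correction is at most $2/n+10/m\leq12/m$.

For Corollary~\ref{cor:blocks}(b), we may assume that $r\leq n$. Put $m=\sqrt{5(n+1)/r}$ and discard the blocks with fewer than $m$ elements. The fits are then $(m,rm)$-symmetric, and $\Lambda=4+4\sqrt{5r(n+1)}$. The correction is at most
\[
\frac{2+4\sqrt{5r(n+1)}}{n+1}\leq11\sqrt{r/n}.
\]

Corollary~\ref{cor:subsets}(a) is the case $r=2$, with blocks $T_i$ and $[n]\setminus(T_i\cup\{i\})$.

For Corollary~\ref{cor:subsets}(b), we may assume that $m$ is an integer. As in the proof of \citet[Theorem 4]{barber2021}, we introduce extra i.i.d.~points that no fit uses. Adding $m$ of them gives $\nu=n+m$. The blocks $T_i$ and $[\nu]\setminus(T_i\cup\{i\})$ then both have at least $m$ elements, so $s=0$ and $\Lambda=14+10(n+1)/m$. The correction is at most $12/n+10/m\leq22/m$.

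\subsection{Proof of Theorem~\ref{thm:worstcase}}

Parity and modular sums also drive the counterexamples of \citet{barber2021} and \citet{bian2023}. Here we combine two different parities. We take $\muh_i=-f_i$ for functions $f_i\geq0$. Since $Y\equiv0$, we have $\muh_i(X_0)+R_i=f_i(X_i)-f_i(X_0)$. The interval therefore misses $Y_0$ whenever
\begin{equation}\label{eqn:miss}
f_i(X_0)>f_i(X_i)\quad\text{for all but at most $k-1$ indices $i$.}
\end{equation}
We work on the event, of probability one, that $X_0,\dots,X_n$ are distinct.

\paragraph{The construction}
Fix a partition $I_1,\dots,I_r$ of $[n]$, a threshold $\rho\in(0,1]$, and signs $\eta,\eta'\in\{\pm1\}$. Let $b(j)$ be the index of the set containing $j$, and call $j$ \emph{small} if $X_j\leq\rho$. Define
\[
\varepsilon=(-1)^{\#\{(j,l)\in[n]^2\,:\,b(j)<b(l),\ X_l<X_j\leq\rho\}},\qquad \gamma=(-1)^{\#\{j\in[n]\,:\,X_j<X_0\}} .
\]
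Let $\varepsilon_i(u)$ be the value of $\varepsilon$ after $X_i$ is replaced by $u$, and let $\gamma_i(u)=(-1)^{\#\{j\in[n]\setminus\{i\}\,:\,X_j<u\}}$. Set
\[
f_i(u)=\begin{cases}0,&u>\rho,\\ 4,&u\leq\rho\text{ and }\varepsilon_i(u)\neq\eta,\\ 2-\eta'\gamma_i(u)\,u,&u\leq\rho\text{ and }\varepsilon_i(u)=\eta.\end{cases}
\]
This function does not use $X_i$, and it is symmetric within each $I_b\setminus\{i\}$.

Call $i\in[n]$ \emph{crowded} if it is small and $I_{b(i)}$ contains another small index. Let $H$ be the number of crowded indices. We claim that on the event
\[
A_{\eta,\eta'}=\{X_0\leq\rho,\ \varepsilon=\eta,\ \gamma=\eta'\},
\]
we have $f_i(X_0)>f_i(X_i)$ for every $i$ that is not crowded.

If $i$ is not small, then $f_i(X_i)=0<f_i(X_0)$. If $i$ is small, then $\varepsilon_i(X_i)=\eta$, so $f_i(X_i)\leq3$. The claim is then immediate unless $\varepsilon_i(X_0)=\eta$ as well. In that last case, note that every other small index lies outside $I_{b(i)}$. As $u$ moves through $[0,\rho]$, both $\varepsilon_i(u)$ and $\gamma_i(u)$ change sign exactly when $u$ passes one of these points. Hence $\gamma_i(X_i)=\gamma_i(X_0)$. Because $\gamma=\eta'$, this common value is $\eta'$ if $X_0<X_i$, and $-\eta'$ if $X_0>X_i$. In both cases,
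\[
f_i(X_0)-f_i(X_i)=|X_0-X_i|>0,
\]
which proves the claim.

Thus~\eqref{eqn:miss} holds on $A_{\eta,\eta'}\cap\{H\leq k-1\}$. The four events $A_{\eta,\eta'}$ partition $\{X_0\leq\rho\}$, which is independent of $H$. For at least one choice of the signs, therefore,
\begin{equation}\label{eqn:lower}
\PP{Y_0\notin\Ch(X_0)}\geq\frac\rho4\,\PP{H\leq k-1}.
\end{equation}

\paragraph{Choosing the parameters}
For part (a), take $r=n$, with each $I_b$ a single index, and $\rho=1$. Then $H=0$, and one choice of the signs gives noncoverage at least $1/4$ for every $k\geq1$.

For part (b), take $\rho=r/(64n)$, $k=\lceil r/2048\rceil$ and $\alpha=k/(n+1)$. Each index shares its set with at most $n/r$ others, so $\EE{H}\leq n\cdot(n/r)\cdot\rho^2=r/4096$. By Markov's inequality, $\PP{H\geq k}\leq1/2$. Then~\eqref{eqn:lower} gives noncoverage at least $r/(512n)$, while $2\alpha\leq r/(1024n)+2/n$.

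\subsection{Proof of Theorem~\ref{thm:exact}}

The bound $(2k-1)/(n+1)$ on noncoverage is the case $\Lambda=1$ noted in Step 1 of Section~\ref{sec:proof}. To attain it, let $X\sim\textnormal{Unif}[0,1]$ and $Y\equiv0$. Put $t=2k-1\leq n+1$. For $1\leq g\leq t-1$, define
\[
\delta(g)=\min\{g,t-g\},\qquad\Phi(g)=(-1)^g\delta(g).
\]
Since $t$ is odd, $\Phi(t-g)=-\Phi(g)$, and the values of $\Phi$ are distinct integers. Given a training set, let $g(x)$ be one plus the number of training covariates below $x$. The algorithm returns $\muh=-f$, where
\[
f(x)=\begin{cases}2k+\Phi(g(x))+(-1)^{\delta(g(x))}\,x/3,&g(x)\leq t-1,\\ 1-x,&g(x)\geq t.\end{cases}
\]
This algorithm is deterministic and symmetric.

Label all $n+1$ points by the ranks $1,\dots,n+1$ of their covariates, in increasing order. Say that $u$ \emph{beats} $v$ if $u$ has the larger value of $f$ when the algorithm is trained on the other $n-1$ points. If $u<v$, then in this comparison $g$ equals $u$ at the first point and $v-1$ at the second. It follows that:
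\begin{itemize}
\item if $u\leq t<v$, then $u$ beats $v$;
\item if $u+1<v\leq t$, then $u$ beats $v$ when $\Phi(u)>\Phi(v-1)$, and otherwise $v$ beats $u$;
\item if $u+1=v\leq t$, then $u$ beats $v$ when $\delta(u)$ is odd, and otherwise $v$ beats $u$.
\end{itemize}

We claim that each of the points $1,\dots,t$ beats exactly $k-1$ of the others in this group. First let $u\leq k-1$, so that $\Phi(u)=(-1)^uu$. We count the wins of $u$ in four classes.
\begin{itemize}
\item Opponents $v$ with $u<v-1<t-u$. Their values $\Phi(v-1)$ form $k-1-u$ pairs of opposite sign, all larger than $u$ in absolute value. This gives $k-1-u$ wins.
\item The $u$ opponents with $t-u\leq v-1\leq t-1$. Here $|\Phi(v-1)|\leq u$, so $u$ beats all of them if $u$ is even, and none if $u$ is odd.
\item Opponents $v\leq u-2$. Here $u$ wins when $\Phi(u-1)>\Phi(v)$, and $|\Phi(v)|<u-1$. So $u$ beats all of them if $u$ is odd, and none if $u$ is even.
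\item The neighbors $u+1$ and, if $u>1$, $u-1$. The point $u$ beats them exactly when $u$ is odd.
\end{itemize}
The last three classes contribute $u$ wins in total for either parity, so $u$ has $k-1$ wins. The reflection $u\mapsto t+1-u$ reverses every outcome within the group, because $\Phi(t-g)=-\Phi(g)$ and $\delta(t-g)=\delta(g)$. Each point has $2k-2$ opponents in the group, so the claim follows for $u\geq k+1$, and also for the fixed point $u=k$.

Consequently, a test point of rank at most $t$ beats all but $k-1$ of the training points. Then~\eqref{eqn:miss} holds, and the jackknife+ interval misses $Y_0$. This happens with probability $t/(n+1)=(2k-1)/(n+1)$, as required.

\end{document}
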